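\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Symplectic classification of focus-focus fibers in every regularity class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pelayo and Tang showed that $k$ formal power series classify the neighborhoods of a focus-focus fiber with $k$ pinched points up to smooth fiberwise symplectomorphisms.
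We extend this classification to symplectic homeomorphisms, to symplectic maps of class $C^r$ for every real $r \geq 0$, and to maps whose highest derivatives have any prescribed modulus of continuity.
For any two fibers we compute the exact regularity of the best isomorphism between them.
The moduli space is finite dimensional for each finite $r$, and has dimension $2k-2$ for symplectic homeomorphisms.
In particular, all once-pinched fibers are fiberwise symplectically homeomorphic.
\end{abstract}

\maketitle

\section{Introduction}

Let $F \colon M \to \R^2$ be a smooth integrable system on a symplectic $4$-manifold, and let $\F$ be a compact connected fiber with $k \geq 1$ singular points, all of focus-focus type.
The purpose of this paper is to determine, for any two such fibers, how regular a fiberwise symplectic map between their saturated neighborhoods can be.

V\~u Ng\d{o}c~\cite{VN} for $k = 1$, and Pelayo--Tang~\cite{PT} for all $k$, determined when there is a \emph{smooth} such map.
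Let $\mathsf{R}$ be the space of real formal power series in $X, Y$ with no constant term, and let $\mathsf{R}_+$ consist of those with positive $Y$-coefficient.
Once a singular point is marked and a direction is chosen, the complete invariant consists of an action series and $k-1$ transition series,
\[
  \mathsf{s} \in \mathsf{R}/(2\pi X)\Z, \qquad \mathsf{g}_1, \dotsc, \mathsf{g}_{k-1} \in \mathsf{R}_+ .
\]
The choices are permuted by $\Z_2 \times D_k$, where $D_k$ is the dihedral group of order $2k$.

Given two fibers, let $a$ be the order of vanishing of $\mathsf{s}' - \mathsf{s}$, for the representatives that make it largest, and let $b$ be the least order of vanishing of the series $\mathsf{g}'_j - \mathsf{g}_j$.
Our main result, Theorem~\ref{thm:main}, implies the following for every integer $n \geq 0$ and every modulus of continuity $\varpi$.
\emph{There is a fiberwise symplectic isomorphism of class $C^{n,\varpi}$ preserving the mark and the direction if and only if}
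\[
  \frac{\rho^{a-1}}{\lvert\ln \rho\rvert} + \rho^{b-1} \lvert\ln \rho\rvert = O\bigl(\rho^n \varpi(\rho)\bigr) \qquad \text{as } \rho \to 0 .
\]
Here a homeomorphism is called symplectic if it is locally a uniform limit of symplectic embeddings.
It follows that the complete invariant in class $C^r$ is formed by the $\lceil r \rceil$-jet of $\mathsf{s}$ and the $(\lfloor r \rfloor + 1)$-jets of the $\mathsf{g}_j$.
The case $r = \infty$ is the theorem of Pelayo and Tang.
The lowest cases are as follows.

\begin{center}
\begin{tabular}{l|l|c}
  isomorphisms & complete invariant & number of moduli \\ \hline
  continuous & $1$-jets of the $\mathsf{g}_j$ & $2k-2$ \\
  H\"older, with exponent $<1$ & $1$-jet of $\mathsf{s}$, $1$-jets of the $\mathsf{g}_j$ & $2k$ \\
  Lipschitz, or $C^1$ & $1$-jet of $\mathsf{s}$, $2$-jets of the $\mathsf{g}_j$ & $5k-3$
\end{tabular}
\end{center}

Thus symplectic homeomorphisms detect no coefficient of V\~u Ng\d{o}c's series, but they do distinguish fibers with several pinched points.
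We also prove a global version (Corollary~\ref{cor:global}).
It shows that a compact almost-toric system with once-pinched focus-focus fibers is determined by its integral affine base, up to fiberwise symplectic homeomorphisms.
Throughout, the systems themselves are smooth, and only the isomorphisms have low regularity.

Several other equivalence relations have been studied.
If the symplectic form is ignored, $k$ is the only invariant under fiberwise homeomorphisms (Matveev~\cite{Ma}, Zung~\cite{Zu}), while fiberwise diffeomorphisms have the moduli described by Bolsinov--Izosimov~\cite{BI}; see Remark~\ref{rem:eigenvalues}.
Symington~\cite{Sy} showed that the action series plays no role if symplectomorphisms need not preserve the fibers close to $\F$.
Tang~\cite{T1} studied smooth affine equivalences of the bases, and showed that for once-pinched fibers they lift to smooth isomorphisms.
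Our maps are symplectic and preserve every fiber, and the maps they induce on the base are $C^1$ but in general not smooth.
Global smooth classifications are given in~\cite{PV,PPT,T2}.

The semiglobal model that we use comes from~\cite{VN,PT}.
To prove necessity, we deduce from Hofer's energy--capacity inequality that the base map has one more derivative than the isomorphism, and then compare the actions across each singular point.
To prove sufficiency, we lift the map which matches the action variables.
It extends over $\F$ because the change of the action is shared among the singular points in proportion to the time that the flow spends near each of them.

\section{Preliminaries} \label{sec:prelim}

In this section we define isomorphisms of low regularity, recall the semiglobal model, and prove that fiberwise symplectic homeomorphisms conjugate the Hamiltonian flows.
We identify $(c_1,c_2) \in \R^2$ with $c = c_1 + \ii c_2$, and we put $\partial_2 = \partial/\partial c_2$ and $\ell(\rho) = \ln(1/\rho)$.
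We write $f \lesssim g$ if $f \leq Cg$ for small values of the argument, and $f \asymp g$ if also $g \lesssim f$.

\subsection{Integrable systems and their isomorphisms}

A \emph{system} will mean a smooth $4$-dimensional integrable system $(M,\omega,F)$ such that $F = (f_1,f_2)$ is proper onto its image and has connected fibers, and $\F = F^{-1}(0)$ has exactly $k$ singular points, all of focus-focus type.
We work over a small disc $U$ centered at $0$, which we shrink when needed.

Our sign convention is $\iota_{\X_f}\omega = -df$.
A covector $\beta = t_1 dc_1 + t_2 dc_2$ at $c$ acts on $F^{-1}(c)$ by the time-one map $\Psi_\beta$ of $t_1\X_{f_1} + t_2\X_{f_2}$, and a $1$-form acts fiber by fiber.
A covector that acts trivially is a \emph{period}.
A Lagrangian section $P$ gives local \emph{flow coordinates} $(t,c) \mapsto \Psi_{t_1dc_1 + t_2dc_2}P(c)$, in which $\omega = dc_1 \wedge dt_1 + dc_2 \wedge dt_2$.

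A \emph{modulus} is a nonzero continuous concave nondecreasing function $\varpi$ on $[0,\infty)$ with $\varpi(0) = 0$.
Then $\varpi(\rho)/\rho$ is nonincreasing, so $\rho \lesssim \varpi(\rho)$.
A $C^n$ map $f$ is of class $C^{n,\varpi}$ if locally $|D^nf(x) - D^nf(y)| \leq C\varpi(|x-y|)$.
This class is stable under products and under composition with smooth maps.
For a non-integer $r > 0$, the class $C^r$ is the one with $n = \lfloor r \rfloor$ and $\varpi(\rho) = \rho^{r-n}$.

\begin{definition}
An \emph{isomorphism} between two systems is a homeomorphism $\varphi$ between open saturated neighborhoods of $\F$ and $\F'$ with the following properties:
\begin{itemize}
  \item it \emph{lifts} a homeomorphism $G$ with $G(0) = 0$, that is, $F' \circ \varphi = G \circ F$;
  \item near each point it is a uniform limit of smooth symplectic embeddings.
\end{itemize}
It is of class $C^{n,\varpi}$, or $C^r$, if both $\varphi$ and $\varphi^{-1}$ are.
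\end{definition}

For $C^1$ maps the second property is equivalent to $\varphi^*\omega' = \omega$.
One implication is the Eliashberg--Gromov theorem~\cite[Chapter~2]{HZ}, and the other follows by smoothing a local generating function.

\subsection{Local and semiglobal models} \label{ssec:model}

The local model is $\C^2$ with $\omega_0 = \Im(dz \wedge d\zeta)$ and momentum map $q = z\zeta$.
The covector $\tau_1dc_1 + \tau_2dc_2$ acts by
\begin{equation} \label{eq:flow}
  (z,\zeta) \mapsto (e^{-\tau}z, e^{\tau}\zeta), \qquad \tau = \tau_2 + \ii\tau_1 .
\end{equation}
Let $K(c) = -\Im(c\ln c - c)$, with the logarithm cut along the positive imaginary axis, and let $K(0) = 0$.
This function is continuous on $\C$, and
\begin{equation} \label{eq:K}
  K(c_1 + \ii y') - K(c_1 + \ii y) = -\int_y^{y'} \ln|c_1 + \ii\eta| \, d\eta .
\end{equation}
We regard $dK = -\arg c\, dc_1 - \ln|c|\, dc_2$ as a smooth form on $\C \setminus \{0\}$ defined modulo $2\pi\Z\, dc_1$.
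By \eqref{eq:flow}, $\Psi_{dK}(1,c) = (c,1)$.

The next facts follow from Eliasson's theorem~\cite{El,VW} and from~\cite{Ma,Zu}; see \cite[Sections~2.2 and~3.1]{PT}.
Over $U \setminus \{0\}$ the periods of a system form a bundle of lattices of rank two, whose continuous sections form an infinite cyclic group.
A \emph{direction} consists of a generator of this group and a generator of the quotient lattice.
A \emph{mark} is a singular point $m_0 \in \F$.
Given both, one can label the singular points $m_j$, $j \in \Z_k$, and choose coordinates on the base and symplectic charts $\psi_j$ centered at $m_j$, so that:
\begin{itemize}
  \item $q \circ \psi_j = E_j \circ F$, where $E_j(c) = c_1 + \ii g_j(c)$ and the smooth functions $g_j$ satisfy
  \begin{equation} \label{eq:g}
    g_0(c) = c_2, \qquad g_j(0) = 0, \qquad \partial_2 g_j > 0;
  \end{equation}
  \item the regular part of $\F$ consists of $k$ orbits $O_j$ of $\Psi$, and on $O_j$ the field $\X_{f_2}$ flows from $m_j$ to $m_{j+1}$;
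  \item the direction is given by $2\pi\, dc_1$ and by the generator with positive $dc_2$-coefficient.
\end{itemize}
We always use such coordinates.

Conversely, take smooth germs $g_j$ satisfying \eqref{eq:g} and smooth germs $S_j$ vanishing at $0$.
Put
\[
  S = \sum_j S_j, \qquad A_j = K \circ E_j + S_j, \qquad A = \sum_j A_j .
\]
Equip $N_j = q^{-1}(E_j(U))$ with the momentum map $E_j^{-1} \circ q$ and with the Lagrangian sections
\[
  P_j(c) = (1,E_j(c)), \qquad Q_j(c) = (E_j(c),1), \qquad R_j = \Psi_{dS_j}Q_j .
\]
Let $W_j \subset N_j$ be given over each $c$ by $|z| \leq 1$ and $|\zeta| \leq |\zeta(R_j(c))|$.
For small $U$ it has two boundary components, swept out from $P_j(U)$ and $R_j(U)$ by the circle action.
Glue $W_j$ to $W_{j+1}$ by identifying the flow coordinates based on $R_j$ with those based on $P_{j+1}$, for $t_1 \in \R/2\pi\Z$ and small $|t_2|$.
The result is a marked directed system, the \emph{model with data} $(g_j,S_j)$.
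It depends smoothly on any parameters on which the data depend smoothly.
Over $U \setminus \{0\}$ it satisfies
\begin{equation} \label{eq:sections}
  Q_j = \Psi_{d(K \circ E_j)}P_j, \qquad P_{j+1} = \Psi_{dA_j}P_j ,
\end{equation}
and its periods are generated by $2\pi\, dc_1$ and $dA$.
Note that
\begin{equation} \label{eq:T}
  \partial_2A_j = \partial_2S_j - (\partial_2g_j)\ln|E_j| \longrightarrow +\infty \qquad \text{as } c \to 0 .
\end{equation}
Since $dA$ changes by $-2\pi k\, dc_1$ around the origin, a continuous period form on a punctured disc is a constant multiple of $2\pi\, dc_1$.

\begin{lemma}[cf.~\cite{VN,PT}] \label{lem:model}
Every marked directed system is smoothly isomorphic, over the identity of a small disc $U$, to a model with the functions $g_j$ above.
The inclusions of the interiors of the $W_j$ extend to $\Psi$-equivariant local symplectomorphisms $\lambda_j \colon N_j \to F^{-1}(U)$ whose images cover $F^{-1}(U)$.
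The $S_j$ may be replaced by any other germs vanishing at $0$ with the same sum modulo $2\pi\Z\, c_1$.
\end{lemma}

\begin{proof}
Let $\Delta$ be a polydisc centered at $0$ on which $\psi_j^{-1}$ is defined.
For small $U$ and $x \in N_j$, the set of $\beta$ with $\Psi_\beta x \in \Delta$ is nonempty and convex, by \eqref{eq:flow}.
Hence $\lambda_j(x) = \Psi_{-\beta}\psi_j^{-1}\Psi_\beta(x)$ is a well-defined equivariant local symplectomorphism.
The Lagrangian sections $\lambda_jQ_j$ and $\lambda_{j+1}P_{j+1}$ both meet $O_j$, so the second is the image of the first under some $\Psi_{dS_j}$.
The $\lambda_j$ then define a local symplectomorphism from the model to $F^{-1}(U)$.
It is proper, hence a covering, and $m_0$ has just one preimage, so it is a diffeomorphism.
Finally, replacing $\lambda_j$ by $\Psi_{dh_j}\lambda_j$ replaces $S_j$ by $S_j + h_{j+1} - h_j$, and adding $2\pi c_1$ to $S_j$ does not change the gluing.
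\end{proof}

The Taylor series $\mathsf{s} \in \mathsf{R}/(2\pi X)\Z$ of $S$ and $\mathsf{g}_j \in \mathsf{R}_+$ of $g_j$ are the invariants denoted by $\mathsf{s}_{\bar 0}$ and $\mathsf{g}_{\bar 0,j}$ in~\cite{PT}.

\subsection{Fiberwise symplectic homeomorphisms}

We use Hofer's energy--capacity inequality~\cite[Chapter~5]{HZ}: if the time-one map $\phi^1_H$ of a compactly supported smooth Hamiltonian $H \colon [0,1] \times \R^4 \to \R$ displaces a ball of radius $R$, then $\pi R^2 \leq 2\sup|H|$.

Following Oh--M\"uller~\cite{OM}, consider pairs $(H,\Theta^s)$ for which there are smooth Hamiltonians $H_N$, supported in a common compact set, with $H_N \to H$ and $(\phi^s_{H_N})^{\pm1} \to (\Theta^s)^{\pm1}$ uniformly on $[0,1] \times \R^4$.
We call them \emph{limit flows}.
They can be conjugated by translations.
They can be slowed down by a factor $p \in [0,1]$, which gives $(pH_{ps},\Theta^{ps})$.
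They can also be multiplied, the product being $(H + \tilde H \circ (\Theta^s)^{-1}, \Theta^s \circ \tilde\Theta^s)$.

Suppose that the trajectories of a closed ball $B$ of radius $R$ under two limit flows stay in an open set $\Omega$.
Then
\begin{equation} \label{eq:EC}
  \Theta^1(B) \cap \tilde\Theta^1(B) = \emptyset \quad \Longrightarrow \quad \pi R^2 \leq 2\sup_{[0,1] \times \Omega}|H - \tilde H| .
\end{equation}
Indeed, let $0 \leq \chi \leq 1$ be supported in $\Omega$ and equal to $1$ near these trajectories.
For large $N$ the map $(\phi^1_{\chi H_N})^{-1}\phi^1_{\chi\tilde H_N}$ displaces $B$, and it is generated by $(\chi\tilde H_N - \chi H_N) \circ \phi^s_{\chi H_N}$.
This is a localized form of the usual uniqueness argument~\cite{HZ,OM}.
For results in dimension two related to the next lemma, see Arnaud--Zavidovique~\cite{AZ}.

\begin{lemma} \label{lem:rigidity}
Let $\varphi(t,c) = (T(t,c),G(c))$ be a homeomorphism between neighborhoods of $0$ in $(\R^4, \sum dc_i \wedge dt_i)$, with $\varphi(0) = 0$ and $G$ injective.
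Suppose that $\varphi$ is a uniform limit of smooth symplectic embeddings $\varphi_N$.
Then, near $0$, the map $G$ is a $C^1$-diffeomorphism and
\begin{equation} \label{eq:affine}
  T(t,c) = T(0,c) + \bigl(dG(c)^{\top}\bigr)^{-1}t .
\end{equation}
\end{lemma}

\begin{proof}
By degree theory, the inverses $\varphi_N^{-1}$ are defined for large $N$ on a fixed neighborhood of $0$, where they converge uniformly to $\varphi^{-1}$.
If $L$ is smooth with compact support in this neighborhood, then $(H,\Theta^s) = (L \circ \varphi, \varphi^{-1}\phi_L^s\varphi)$, extended trivially, is therefore a limit flow.
Fix $i \in \{1,2\}$ and take $L = \varepsilon\chi c_i$, with $\chi = 1$ near $0$.
Let $\Omega_\eta = \{|t| < \eta,\ |c| < \eta\}$.
Choose $\eta$, and then $\varepsilon > 0$, so small that on $\Omega_{4\eta}$ we have $H = h(c) := \varepsilon G_i(c)$, and $\Theta^s$ preserves $c$ and moves points by less than $\eta$.

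\emph{The flow is a translation on each fiber.}
Conjugate $(H,\Theta^s)$ by a translation in $t$ of length less than $\eta$.
The Hamiltonian is unchanged on $\Omega_{3\eta}$, and under both flows the trajectories from $\Omega_{2\eta}$ stay in $\Omega_{3\eta}$.
By \eqref{eq:EC}, applied to small balls and slowed flows, the two flows agree on $\Omega_{2\eta}$.
Thus $\Theta^s(t,c) = (t + v_s(c),c)$ there.
The flow property gives $v_s = sv$, with $v$ continuous.
After halving $\eta$ and $\varepsilon$, this formula holds on $\Omega_{4\eta}$, with $|v| < \eta$.

\emph{The translation is the gradient of $h$.}
Let $\mu$ be a smooth probability density supported in $\{|y| < \eta\}$.
Put $h_\mu(c) = \int h(c+y)\mu(y)\,dy$, and define $v_\mu$ likewise.
For $|c| \leq 2\eta$, approximate both uniformly by finite convex combinations $\sum p_l h(c+y_l)$ and $\sum p_l v(c+y_l)$.
A product of translated and slowed copies of $(H,\Theta^s)$ is a limit flow which on $\Omega_{2\eta}$ has Hamiltonian $\sum p_l h(c+y_l)$ and acts by $t \mapsto t + s\sum p_l v(c+y_l)$.
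We compare it with the smooth flow $t \mapsto t + s\nabla h_\mu(c)$ of $h_\mu$, cut off outside $\Omega_{2\eta}$.
Slow both down by a fixed factor $p > 0$ such that $p|\nabla h_\mu| < \eta$ for $|c| \leq \eta$.

Suppose that $v_\mu(c) \neq \nabla h_\mu(c)$ for some $|c| < \eta$.
Then a fixed ball in $\Omega_\eta$ around $(0,c)$ has disjoint time-one images for all sufficiently good approximations, and its trajectories stay in $\Omega_{2\eta}$.
The difference of the Hamiltonians tends to $0$ on $\Omega_{2\eta}$, which contradicts \eqref{eq:EC}.
Hence $v_\mu = \nabla h_\mu$ for $|c| < \eta$.
Letting $\mu$ concentrate at $0$, we find that $h$ is $C^1$ and $\nabla h = v$.

Combining the cases $i = 1,2$, we get $T(t + dG(c)^\top\tau, c) = T(t,c) + \tau$ for small $t$, $c$ and $\tau \in \R^2$.
This forces $dG(c)$ to be invertible, and gives \eqref{eq:affine}.
\end{proof}

\begin{corollary} \label{cor:rigidity}
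If an isomorphism $\varphi$ lifts $G$, then $G$ is a $C^1$-diffeomorphism and
\begin{equation} \label{eq:conj}
  \varphi \circ \Psi_{G^*\beta} = \Psi_\beta \circ \varphi
\end{equation}
for all covectors $\beta$.
If $\varphi$ is of class $C^{n,\varpi}$, then $G$ is of class $C^{n+1,\varpi}$.
\end{corollary}

\begin{proof}
The singular points are those at which the fiber is not a topological surface, so $\varphi$ matches them.
They are fixed by $\Psi$.
At all other points apply Lemma~\ref{lem:rigidity} in flow coordinates.
Every fiber, including $\F$, contains such points, so the statements on $G$ follow from \eqref{eq:affine}.
Equation \eqref{eq:conj} holds locally for small $\beta$, hence along whole orbits.
\end{proof}

\section{The classification theorem}

In this section we describe the possible base maps, and then state the main theorem, which says how regularly each of them lifts.
We consider two marked directed systems with the same $k$, and use primes for objects attached to the second.

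\subsection{Affine germs}

An \emph{affine germ} is a germ of homeomorphism $G$ of $(\R^2,0)$ which is a $C^1$-diffeomorphism outside $0$ and pulls the periods of $M'$ back onto those of $M$.
It carries directions to directions.
It preserves the direction when $G^*dc_1 = dc_1$ and $G^*dA' = dA$ modulo $2\pi\Z\, dc_1$.
By Corollary~\ref{cor:rigidity}, every isomorphism lifts an affine germ.
So every isomorphism preserves the mark and the direction for exactly one choice of these on $M'$.

\begin{lemma} \label{lem:germs}
Fix $S$.
For each representative of $S'$ modulo $2\pi\Z\, c_1$ there is a unique germ of homeomorphism of $(\R^2,0)$ of the form $G(c) = c + \ii u(c)$, with $u$ real, such that $A' \circ G = A$.
These are exactly the affine germs that preserve the direction.
\end{lemma}

\begin{proof}
By \eqref{eq:T}, both $(c_1,A)$ and $(c_1,A')$ are germs of homeomorphisms that increase along vertical lines.
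This gives existence and uniqueness.
Let $G = c + \ii u$ be any germ fixing $0$ and increasing along vertical lines.
For $c \neq 0$ the segment from $c$ to $G(c)$ avoids $0$, and
\begin{equation} \label{eq:difference}
  (A' \circ G - A)(c) = \int_0^{u(c)} \partial_2A'(c + \ii y)\, dy - (A - A')(c) .
\end{equation}
The function $A - A'$ is smooth outside $0$, by \eqref{eq:K}.
If \eqref{eq:difference} vanishes, the implicit function theorem shows that $u$ is smooth outside $0$, and differentiation shows that $G$ is affine and preserves the direction.
Conversely, an affine germ preserving the direction has the form $c + \ii u$, and it increases along vertical lines by \eqref{eq:T}.
On a punctured disc, \eqref{eq:difference} is then a $C^1$ function with differential in $2\pi\Z\, dc_1$, and it tends to $0$ at $0$.
So it is an integer multiple of $2\pi c_1$, which we subtract from $S'$.
\end{proof}

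\subsection{Main theorem}

Let $G$ be an affine germ preserving the direction, and choose $S'$ so that $A' \circ G = A$.
With $\ord$ denoting the order of vanishing at $0$, put
\[
  a = \ord(S' - S), \qquad b = \min_j \ord(g'_j - g_j), \qquad w(\rho) = \frac{\rho^{a-1}}{\ell(\rho)} + \rho^{b-1}\ell(\rho) .
\]
Here $a,b \in \{1,2,\dotsc,\infty\}$ and $\rho^\infty = 0$.
When $k = 1$ we have $b = \infty$.

\begin{theorem}[Main Theorem] \label{thm:main}
Let $n \geq 0$ be an integer and let $\varpi$ be a modulus.
The germ $G$ lifts to an isomorphism of class $C^{n,\varpi}$ preserving the mark if and only if
\begin{equation} \label{eq:criterion}
  w(\rho) \lesssim \rho^n\varpi(\rho) .
\end{equation}
If $b \geq 2$, a single lift $\varphi$ belongs to all the classes allowed by \eqref{eq:criterion}.
It is smooth outside $\F$.
Over every sufficiently small disc $U$, it is the uniform limit of smooth symplectomorphisms $F^{-1}(U) \to (F')^{-1}(G(U))$ that agree with $\varphi$ outside a compact set.
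\end{theorem}

There are thus four cases for the lifts that preserve the mark.
If $b = 1$, there is none.
If $a < b$, the best one has class $C^{a-1,\varpi}$ with $\varpi = 1/\ell$ near $0$.
If $2 \leq b \leq a$ and $b < \infty$, the best one has class $C^{b-2,\varpi}$ with $\varpi = \rho\,\ell$ near $0$.
If $a = b = \infty$, there is a smooth one.

\subsection{Corollaries of the main theorem}

Let $j^d$ denote truncation after degree $d$, so that $j^0$ vanishes on $\mathsf{R}$ and $j^\infty$ is the identity.

\begin{corollary} \label{cor:moduli}
For every $r \in [0,\infty]$, the assignment
\[
  (M,\omega,F) \longmapsto \bigl(j^{\lceil r \rceil}\mathsf{s},\ j^{\lfloor r \rfloor + 1}\mathsf{g}_1, \dotsc, j^{\lfloor r \rfloor + 1}\mathsf{g}_{k-1}\bigr)
\]
is a bijection from the set of marked directed systems, modulo $C^r$ isomorphisms preserving the mark and the direction, onto
\[
  j^{\lceil r \rceil}\bigl(\mathsf{R}/(2\pi X)\Z\bigr) \times \bigl(j^{\lfloor r \rfloor + 1}\mathsf{R}_+\bigr)^{k-1} .
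\]
For finite $r$ this space has dimension $\frac12\lceil r \rceil(\lceil r \rceil + 3) + \frac{k-1}{2}(\lfloor r \rfloor + 1)(\lfloor r \rfloor + 4)$.
The $(\Z_2 \times D_k)$-action descends to it, and the quotient classifies systems without mark or direction.
If two systems admit a $C^n$ isomorphism with Lipschitz $n$-th derivatives, then they admit a $C^{n+1}$ isomorphism.
\end{corollary}

An integrable system with connected fibers is \emph{almost-toric} if all its singular points are non-degenerate without hyperbolic blocks.
Global isomorphisms are defined like the semiglobal ones, with $\varphi \colon M \to M'$ and with no condition on $G(0)$.

\begin{corollary} \label{cor:global}
Consider two almost-toric systems on closed connected $4$-manifolds.
Let $G \colon F(M) \to F'(M')$ be a homeomorphism which matches the focus-focus values and is an integral affine isomorphism elsewhere.
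Then $G$ lifts to an isomorphism of class $C^{n,\varpi}$ if and only if \eqref{eq:criterion} holds at each focus-focus value, for matching directions and some choice of marks.
The lift can be taken to be a uniform limit of smooth symplectomorphisms $M \to M'$.

In particular, if all focus-focus fibers are once-pinched, every such $G$ lifts to a symplectic homeomorphism.
\end{corollary}

The multiplicities at corresponding values agree automatically, since they are determined by the monodromy.

\begin{remark} \label{rem:eigenvalues}
The $C^0$ invariant can be read from eigenvalues.
Let $H$ be a smooth function of $F$ with $\partial_2H(0) > 0$.
In the chart $\psi_j$ we have $H = H(m_j) + \Im(\mu_jq) + O(|q|^2)$, where $\Re\mu_j > 0$ and $\mu_j$ is an eigenvalue of the linearization of $\X_H$ at $m_j$.
Then
\[
  j^1\mathsf{g}_j = \frac{\Im(\mu_0 - \mu_j)\,X + (\Re\mu_0)\,Y}{\Re\mu_j} .
\]
So the $C^0$ invariant is the tuple $(\mu_j)$ modulo the maps $\mu \mapsto p\mu + \ii p'$, with $p > 0$ and $p' \in \R$.
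It determines the non-symplectic $C^1$ invariants of~\cite{BI}, which are the numbers $(\mu_j - \mu_0)/(\mu_j + \bar\mu_0)$ up to a common rotation and conjugation.
Ratios of eigenvalues as invariants of topological conjugacy go back to Palis~\cite{Pa}.
\end{remark}

\section{Proof of necessity} \label{sec:necessity}

In this section we derive \eqref{eq:criterion} from the existence of a lift.

\begin{lemma} \label{lem:necessity}
If $G$ lifts to an isomorphism $\varphi$ of class $C^{n,\varpi}$ with $\varphi(m_0) = m_0'$, then \eqref{eq:criterion} holds.
\end{lemma}

\begin{proof}
Put
\[
  u_j = g'_j \circ G - g_j, \qquad B_j = K \circ E'_j \circ G - K \circ E_j ,
\]
so that $u_0 = u$.
By Corollary~\ref{cor:rigidity}, the $u_j$ are of class $C^{n+1,\varpi}$ near $0$.
The differentials at $0$ of $E_j$ and $E'_j \circ G$ are lower triangular with positive diagonal, and so are their convex combinations.
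Hence all points of the segment from $E_j(c)$ to $E'_j(G(c))$ have absolute value $\asymp |c|$.
By \eqref{eq:K}, the function $B_j$ is continuous, is $C^1$ outside $0$, and satisfies
\begin{equation} \label{eq:log}
  B_j(c) = u_j(c)\bigl(\ell(|c|) + O(1)\bigr) .
\end{equation}

\emph{The $B_j$ are of class $C^{n+1,\varpi}$.}
By \eqref{eq:conj}, on $\F$ the map $\varphi$ takes the flow of $\X_{f_2}$ to that of $p\X_{f_1'} + p'\X_{f_2'}$ with $p' > 0$.
By induction on $j$, it follows that $\varphi(m_j) = m'_j$ and $\varphi(O_j) = O'_j$.
Thus $\varphi P_j(0)$ and $P'_j(0)$ lie in the same orbit, as do $\varphi Q_j(0)$ and $Q'_j(0)$.
Flow coordinates give covectors $\beta_j(c)$, $\tilde\beta_j(c)$ at $G(c)$, of class $C^{n,\varpi}$ in $c$ near $0$, such that
\[
  \varphi P_j(c) = \Psi_{\beta_j(c)}P'_j(G(c)), \qquad \varphi Q_j(c) = \Psi_{\tilde\beta_j(c)}Q'_j(G(c)) .
\]
By \eqref{eq:sections} and \eqref{eq:conj}, the form $dB_j + G^*(\tilde\beta_j - \beta_j)$ is a period at each $c \neq 0$.
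It is continuous on a punctured disc, so it is a constant multiple of $2\pi\, dc_1$.
Hence $dB_j$ extends over $0$ in class $C^{n,\varpi}$, which proves the claim.

\emph{Comparison of Taylor polynomials.}
Write $\rho = |c|$.
Both $u_j$ and $B_j$ equal their Taylor polynomials of degree $n+1$ up to $O(\rho^{n+1}\varpi(\rho))$.
Suppose that the polynomial of $u_j$ is nonzero, of order $d \leq n+1$.
Then \eqref{eq:log} gives $|B_j| \asymp \rho^d\ell(\rho)$ along some ray, which is impossible for a $C^{n+1}$ function.
Therefore
\begin{equation} \label{eq:bounds}
  |u_j| \lesssim \rho^{n+1}\varpi(\rho), \qquad |B_j| \lesssim \rho^{n+1}\varpi(\rho)\ell(\rho) .
\end{equation}
From $G = c + \ii u_0$ and $A' \circ G = A$ we obtain
\[
  g'_j - g_j = u_j + O(|u_0|), \qquad S' - S = -\sum_j B_j + O(|u_0|) .
\]
Taking maxima over the circle $|c| = \rho$ gives
\begin{equation} \label{eq:orders}
  \rho^b \lesssim \max_j \max_{|c| = \rho}|u_j|, \qquad \rho^a \lesssim \rho^{n+1}\varpi(\rho)\ell(\rho) .
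\end{equation}
The second inequality is the required bound for the first term of $w$.
The first, together with \eqref{eq:bounds}, gives $b \geq n+2$.

It remains to bound $\rho^{b-1}\ell$.
If the Taylor polynomials of all the $B_j$ vanish, then $|B_j| \lesssim \rho^{n+1}\varpi$.
By \eqref{eq:log} we get $|u_j| \lesssim \rho^{n+1}\varpi/\ell$, and \eqref{eq:orders} gives $\rho^{b-1}\ell \lesssim \rho^n\varpi$.
Otherwise $\rho^{n+1} \lesssim \max_{|c| = \rho}|B_j|$ for some $j$.
Then \eqref{eq:bounds} gives $1/\ell \lesssim \varpi$, and hence $\rho^{b-1}\ell \leq \rho^{n+1}\ell \lesssim \rho^n\varpi$.
\end{proof}

\section{Proof of sufficiency} \label{sec:sufficiency}

In this section we assume that $b \geq 2$ and construct the lift.
Only the bounds $S' - S = O(|c|^a)$ and $g'_j - g_j = O(|c|^b)$ will be used.
So we may replace an infinite value of $a$ or $b$ by a large integer.
This does not change the maps constructed below, and it preserves \eqref{eq:criterion} if the integer is at least $n+3$.
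Then $w$ is positive and increasing near $0$, and $w \lesssim 1/\ell$.

Since $b \geq 2$, the numbers $\nu_j = \partial_2g_j(0)$ are the same for the two systems.
Put $\nu = \sum_j \nu_j$ and $\theta_j = \nu_j/\nu$.
For $s \in [0,1]$, let $(M^s,\omega^s,F^s)$ be the model with data
\[
  g_j^s = (1-s)g_j + sg'_j, \qquad S_j^s = \theta_jS^s, \qquad \text{where } S^s = (1-s)S + sS' .
\]
By Lemma~\ref{lem:model} we may assume that $M = M^0$ and $M' = M^1$.
Let $G^s = c + \ii u^s$ be the affine germ with $A^s \circ G^s = A^0$.
Thus $G^0$ is the identity and $G^1 = G$.

For a positive function $v(\rho)$, let $\Sigma(v)$ be the space of functions $f(s,c)$, smooth for $s \in [0,1]$ and small $c \neq 0$, such that
\[
  |\partial_s^i D_c^l f| \lesssim |c|^{-l}v(|c|) \qquad \text{for all } i,l \geq 0, \text{ uniformly in } s.
\]
We use freely the rules for these spaces listed in Lemma~\ref{lem:symbols}.

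\begin{lemma} \label{lem:base}
The functions $u^s$, $u_j^s = g_j^s \circ G^s - g_j$ and $C_j^s = A_j^s \circ G^s - A_j^0$ belong to $\Sigma(\rho w)$.
\end{lemma}

\begin{proof}
Put $T_j^s = \partial_2A_j^s$ and $D_j^s = A_j^0 - A_j^s$, and let $T^s$ and $D^s$ be their sums over $j$.
Equations \eqref{eq:T} and \eqref{eq:K} give
\begin{equation} \label{eq:TD}
  T_j^s \in -\nu_j\ln|c| + \Sigma(1), \qquad D_j^s \in \theta_j(S^0 - S^s) + \Sigma(\rho^b\ell) .
\end{equation}
By \eqref{eq:difference}, the function $u^s$ is determined by
\begin{equation} \label{eq:u}
  \int_0^{u^s(c)}T^s(c + \ii y)\,dy = D^s(c) .
\end{equation}
Substitute $c = \rho x$ and $u^s = \rho y$, with $\frac12 \leq |x| \leq 2$ and $|y| \leq \frac14$.
The equation becomes $\Phi_\rho(s,x,y) = \eta_\rho(s,x)$, where
\[
  \Phi_\rho = \frac{1}{\ell(\rho)}\int_0^yT^s\bigl(\rho(x + \ii y')\bigr)\,dy', \qquad \eta_\rho = \frac{D^s(\rho x)}{\rho\,\ell(\rho)} .
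\]
By \eqref{eq:TD}, $\Phi_\rho \to \nu y$ in $C^\infty$ as $\rho \to 0$, and every $C^l$ norm of $\eta_\rho$ is $O(w(\rho))$.
Moreover $\Phi_\rho$ vanishes for $y = 0$.
By the inverse function theorem, for small $\rho$ and $|\eta| \leq \nu/8$ the solution of $\Phi_\rho = \eta$ is $y = \eta\,Y_\rho(s,x,\eta)$, with $Y_\rho$ bounded in every $C^l$ uniformly in $\rho$.
So every $C^l$ norm of $u^s(\rho x)/\rho$ is $O(w(\rho))$.
This means that $u^s \in \Sigma(\rho w)$.

For any smooth $f(s,c)$ it follows that
\begin{equation} \label{eq:compose}
  f(s,G^s(c)) - f(s,c) = u^s\int_0^1\partial_2f(s,c + \ii yu^s)\,dy \in \Sigma(\rho w) .
\end{equation}
Since $g_j^s - g_j \in \Sigma(\rho^b)$, we get $u_j^s \in \Sigma(\rho w)$.

Finally, $C_j^s = \int_0^{u^s}T_j^s(c + \ii y)\,dy - D_j^s$.
Subtracting $\theta_j$ times \eqref{eq:u} yields
\[
  C_j^s = \int_0^{u^s}(T_j^s - \theta_jT^s)(c + \ii y)\,dy - (D_j^s - \theta_jD^s) .
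\]
The leading terms in \eqref{eq:TD} cancel, so $T_j^s - \theta_jT^s \in \Sigma(1)$ and $D_j^s - \theta_jD^s \in \Sigma(\rho^b\ell)$.
Hence $C_j^s \in \Sigma(\rho w)$.
\end{proof}

In particular, the $G^s$ are $C^1$-embeddings of a fixed neighborhood of the closure of a small disc $U$.
Over $U \setminus \{0\}$ define
\[
  \varphi^s\bigl(\Psi_{(G^s)^*\beta}P_0(c)\bigr) = \Psi_\beta P_0^s(G^s(c)) .
\]
Since $G^s$ matches the periods, this is a well-defined diffeomorphism between unions of regular fibers, depending smoothly on $s$.
It is symplectic, because in flow coordinates it is the cotangent lift of $G^s$.
Also, $\varphi^0$ is the identity.

\begin{lemma} \label{lem:extension}
Each $\varphi^s$ extends to a homeomorphism $F^{-1}(U) \to (F^s)^{-1}(G^s(U))$ preserving the mark.
Both $\varphi^s(x)$ and $\partial_s\varphi^s(x)$ are continuous in $(s,x)$.
If \eqref{eq:criterion} holds, then $\varphi^s$ and its inverse are of class $C^{n,\varpi}$.
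\end{lemma}

\begin{proof}
\emph{The formula in a chart.}
Fix $0 \leq j < k$.
Put $\Gamma = C_0^s + \dotsb + C_{j-1}^s$, which is $0$ for $j = 0$, and
\[
  \tilde\Gamma = \Gamma + K \circ E_j^s \circ G^s - K \circ E_j = \Gamma + C_j^s - (S_j^s \circ G^s - S_j^0) .
\]
By Lemma~\ref{lem:base} and \eqref{eq:compose}, both $\Gamma$ and $\tilde\Gamma$ lie in $C^\infty + \Sigma(\rho w)$.
Define $\varphi_j^s \colon N_j \setminus q^{-1}(0) \to N_j^s$ by
\[
  \varphi_j^s\bigl(\Psi_{(G^s)^*\beta + d\Gamma}P_j(c)\bigr) = \Psi_\beta P_j^s(G^s(c)) .
\]
By \eqref{eq:sections}, we have $\varphi^s \circ \lambda_j = \lambda_j^s \circ \varphi_j^s$, and $\varphi_j^s$ takes $\Psi_{d\tilde\Gamma}Q_j(c)$ to $Q_j^s(G^s(c))$.

A covector $\tau_1dc_1 + \tau_2dg_j$ acts on $N_j$ by \eqref{eq:flow}, with parameter $\tau = \tau_2 + \ii\tau_1$.
Write
\[
  du_j^s = h_1\,dc_1 + h_2\,d(g_j + u_j^s), \qquad h = h_2 + \ii h_1 .
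\]
Then $h \in \Sigma(w)$, and the same covector equals $(\tau_1 - h_1\tau_2)\,dc_1 + (1 - h_2)\tau_2\,d(g_j^s \circ G^s)$.
So its image under $G^s$ acts on $N_j^s$ with parameter $\tau - h\Re\tau$.
Let $\gamma$ and $\tilde\gamma$ be the parameters of $d\Gamma$ and $d\tilde\Gamma$.
Then $\varphi_j^s$ takes the point with $z = e^{-\gamma-\tau}$ to the point with $z = e^{-\tau + h\Re\tau}$.
Likewise it takes the point with $\zeta = e^{\tilde\gamma+\tau}$ to the point with $\zeta = e^{\tau - h\Re\tau}$.
Thus
\begin{equation} \label{eq:formula}
  \varphi_j^s(z,\zeta) = \bigl(z\,e^{\xi}|z|^{-h},\ \zeta\,e^{\tilde\xi}|\zeta|^{-h}\bigr),
  \qquad \xi = \gamma - h\Re\gamma, \quad \tilde\xi = -\tilde\gamma + h\Re\tilde\gamma .
\end{equation}
We view $\xi$, $\tilde\xi$, $h$ as functions of $s$ and of $q = z\zeta = E_j(c)$.
Then $\xi, \tilde\xi \in C^\infty + \Sigma(w)$ and $h \in \Sigma(w)$.

\emph{The estimate near the singular fiber.}
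By symmetry it suffices to treat the first component of \eqref{eq:formula}.
Write $\xi = \xi_0 + \xi_1$, with $\xi_0$ smooth and $\xi_1 \in \Sigma(w)$.
The component equals $e^{\xi_0}(z + \mathcal{R})$, where
\[
  \mathcal{R} = z\,(e^{\sigma} - 1), \qquad \sigma = \xi_1 - h\ln|z| .
\]
We work in a bounded set $|z|, |\zeta| \leq R$, with $R \geq 1$.
The distance to $q^{-1}(0)$ is $\delta = \min(|z|,|\zeta|)$, and we may assume that it is small.
On functions of $(s,q)$, the operators
\[
  \partial_s, \quad z\partial_z, \quad \bar z\partial_{\bar z}, \quad \zeta\partial_\zeta, \quad \bar\zeta\partial_{\bar\zeta}
\]
act as $\partial_s$, $q\partial_q$ or $\bar q\partial_{\bar q}$, and these preserve $\Sigma(w)$.
Hence $\sigma$ and all its iterated derivatives under these operators are $O\bigl((1 + \lvert\ln|z|\rvert)\,w(|q|)\bigr)$.
This quantity is bounded, because $\lvert\ln|z|\rvert \leq \ell(|q|) + \ln R$ and $w \lesssim 1/\ell$.
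So the same estimate holds for $e^\sigma - 1$.

Now $|z|(1 + \lvert\ln|z|\rvert)$ is bounded, and $w(|q|) \leq w(R\delta) \lesssim w(\delta)$.
Thus $\mathcal{R}$ and all its iterated derivatives under these operators are $O(w(\delta))$.
For ordinary derivatives in $(z,\zeta)$ this gives
\[
  |\partial_s^iD^l\mathcal{R}| \lesssim \delta^{-l}w(\delta) \qquad \text{for all } i,l \geq 0 .
\]
Extend $\mathcal{R}$ by zero to $q^{-1}(0)$.
Then $\mathcal{R}$ and $\partial_s\mathcal{R}$ are continuous.
If \eqref{eq:criterion} holds, Lemma~\ref{lem:whitney} shows that $\mathcal{R}$ is of class $C^{n,\varpi}$.
On $q^{-1}(0)$ the extended map is
\begin{equation} \label{eq:linear}
  \varphi_j^s(z,\zeta) = \bigl(e^{\xi(s,0)}z,\ e^{\tilde\xi(s,0)}\zeta\bigr) ,
\end{equation}
with exponents that are smooth in $s$.

\emph{Conclusion.}
The $\lambda_j$ are local diffeomorphisms whose images cover $F^{-1}(U)$, and the regular fibers are dense.
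So these extensions define an extension of $\varphi^s$ with the same regularity, and it preserves the mark by \eqref{eq:linear}.
The pair $(M^s,M^0)$ satisfies the same bounds as $(M^0,M^1)$.
Applied to it, the construction gives $(G^s)^{-1}$, by Lemma~\ref{lem:germs}, and it gives $(\varphi^s)^{-1}$ on the regular fibers.
Hence the inverse extends with the same regularity, and the two extensions are inverse to each other by continuity.
\end{proof}

It remains to see that the extension is symplectic at the points of $\F$.

\begin{lemma} \label{lem:approx}
The map $\varphi^1$ is a uniform limit of smooth symplectomorphisms $F^{-1}(U) \to (F')^{-1}(G(U))$ that agree with it outside a fixed compact set.
\end{lemma}

\begin{proof}
The manifolds $(F^s)^{-1}(G^s(U))$ are the slices of a smooth manifold $\mathcal{M}$ over $[0,1]$.
The $\lambda_j^s$ give local coordinates $(s,z,\zeta)$ in which each slice carries the form $\omega_0$.
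Hamiltonian vector fields are taken along the slices.
Let $\mathcal{Z} \subset \mathcal{M}$ be the union of the singular fibers; it is compact.
By Lemma~\ref{lem:extension}, the map $(s,x) \mapsto \varphi^s(x)$ is a homeomorphism from $[0,1] \times F^{-1}(U)$ onto $\mathcal{M}$.
Its derivative in $s$ defines a continuous vector field $V$ on $\mathcal{M}$, smooth outside $\mathcal{Z}$.

\emph{Integral curves of $V$ are unique.}
The curves $s \mapsto \varphi^s(x)$ with $x \notin \F$ are defined for all $s$, and they fill $\mathcal{M} \setminus \mathcal{Z}$, where $V$ is smooth.
So an integral curve that meets $\mathcal{M} \setminus \mathcal{Z}$ is one of them.
An integral curve contained in $\mathcal{Z}$ solves a linear differential equation in each chart, by \eqref{eq:linear}.

\emph{Local Hamiltonians.}
Take a chart that is the product of an interval and a ball, and write $V = \partial_s + Y$.
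For each $s$, the form $\iota_Y\omega_0$ is continuous, and it is smooth and closed outside $\{z\zeta = 0\}$.
A generic triangle meets this set in finitely many interior points.
Remove small discs around them and apply Stokes' theorem.
Since the form is bounded, its integral around the triangle vanishes, and by continuity this holds for all triangles.
Hence $Y = \X_f$, where $f$ and its differential along the slices are continuous.
We normalize $f$ to vanish, for all $s$, at a fixed point of the ball with $z\zeta \neq 0$.
Then $f$ is smooth outside $\mathcal{Z}$.

\emph{Smoothing.}
Call a smooth vector field \emph{admissible} if it projects to $\partial_s$ and its flow preserves the symplectic forms of the slices.
Cover $\mathcal{Z}$ by finitely many charts $\Omega_\alpha$ as above.
On each of them $V = V_\alpha + \X_{f_\alpha}$, with $V_\alpha$ admissible.
Add the open set $\mathcal{M} \setminus \mathcal{Z}$ to the cover, with $V_\alpha = V$ and $f_\alpha = 0$.
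On an overlap, $f_\alpha - f_\beta$ is smooth outside $\mathcal{Z}$, and its Hamiltonian vector field $V_\beta - V_\alpha$ is smooth.
Integrating along the slices shows that $f_\alpha - f_\beta$ is smooth everywhere.

Let $(\chi_\alpha)$ be a subordinate partition of unity, with compact supports in the charts, and let $f = \sum_\alpha\chi_\alpha f_\alpha$.
Then $f$ has compact support.
The field $W = V - \X_f$ is smooth and admissible, because on $\Omega_\beta$ it is the sum of $V_\beta$ and the Hamiltonian vector field of $\sum_\alpha\chi_\alpha(f_\beta - f_\alpha)$.
Mollifying each $\chi_\alpha f_\alpha$ in its chart gives smooth functions $f^{(N)}$, supported in a fixed compact set, with $\X_{f^{(N)}} \to \X_f$ uniformly.

The admissible fields $V^{(N)} = W + \X_{f^{(N)}}$ converge uniformly to $V$.
They equal $V$ outside a compact set, which we can take to be a union of integral curves of $V$.
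So their flows from $s = 0$ to $s = 1$ exist, and give symplectomorphisms $\varphi_N$ that equal $\varphi^1$ outside a fixed compact set.
If $x_N \to x$, the Arzel\`a--Ascoli theorem and the uniqueness proved above show that the integral curves of $V^{(N)}$ from $x_N$ converge to $s \mapsto \varphi^s(x)$.
Hence $\varphi_N \to \varphi^1$ uniformly.
\end{proof}

\section{Proof of the main theorem and its corollaries}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Condition \eqref{eq:criterion} is necessary by Lemma~\ref{lem:necessity}.
It implies that $b \geq 2$.
When $b \geq 2$, the map $\varphi = \varphi^1$ has all the stated properties, by Lemmas~\ref{lem:extension} and~\ref{lem:approx}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:moduli}]
If $r$ is finite and not an integer, \eqref{eq:criterion} reads $w \lesssim \rho^r$.
If $r$ is an integer, a $C^r$ isomorphism is of class $C^{r,\varpi}$ near the compact set $\F$ for some $\varpi$, so $w = o(\rho^r)$.
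Conversely, $w = o(\rho^r)$ implies $w \lesssim \rho^r/\ell$.
In both cases, and then also for $r = \infty$, the germ $G$ has a $C^r$ lift preserving the mark if and only if
\[
  a \geq \lceil r \rceil + 1 \qquad \text{and} \qquad b \geq \lfloor r \rfloor + 2 .
\]
By Corollary~\ref{cor:rigidity} and Lemma~\ref{lem:germs}, the possible germs $G$ correspond to the representatives of $S'$ modulo $2\pi\Z\, c_1$.
Thus the assignment is well defined and injective.
It is surjective by Borel's lemma and the construction of the models.

By \cite[Sections~3.4 and~3.5]{PT}, the group $\Z_2 \times D_k$ acts by changing the mark and the direction.
An isomorphism preserving these takes each $m_j$ to $m'_j$, so it still preserves them after the same change is made on both systems.
Hence the action descends.
Every isomorphism preserves the mark and the direction for some choice on $M'$, so the quotient classifies systems without these choices.

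Finally, $w \lesssim \rho^{n+1}$ holds exactly when $a \geq n+2$ and $b \geq n+3$, which is the condition for class $C^{n+1}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:global}]
Necessity follows from Theorem~\ref{thm:main}.
For sufficiency we use the standard gluing argument of~\cite[Section~7]{LT} and~\cite{Zu2}.
The base $B = F(M)$ is a compact connected surface with corners, and its boundary is nonempty.
Away from the focus-focus values, the systems are locally toric over $B$~\cite{DM}.
There $G$ has smooth symplectic local lifts, and every smooth symplectomorphism preserving $F$ is locally of the form $\Psi_{df}$, with $f$ smooth~\cite[Section~7]{LT}.

Cover $B$ by open sets over which $G$ lifts, in such a way that each focus-focus value lies in only one of them.
Near those values use the lifts given by Theorem~\ref{thm:main}, and elsewhere use smooth lifts.
Let $\mathcal{A}$ be the sheaf of smooth functions $f$ on $B$ with $\Psi_{df} = \mathrm{id}$.
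All the lifts are smooth on overlaps, so their differences define a class in
\[
  H^1(B, C^\infty/\mathcal{A}) \cong H^2(B,\mathcal{A}) .
\]
Triangulate $B$ with the focus-focus values among the vertices.
The sheaf $\mathcal{A}$ is locally constant away from these values.
So its cohomology is computed by simplicial cochains with values in the stalks, and the map from the stalk on an edge to the stalk on an adjacent triangle is an isomorphism.
A cochain on one triangle is therefore cohomologous to a cochain on any adjacent triangle, and it is a coboundary if the triangle has a boundary edge.
Hence $H^2(B,\mathcal{A}) = 0$.

After refining the cover and composing with smooth maps $\Psi_{df}$, the local lifts thus agree on overlaps.
The resulting global lift is smooth outside the focus-focus fibers.
The approximations of Theorem~\ref{thm:main} modify it only in small neighborhoods of these fibers, so they give smooth symplectomorphisms $M \to M'$ converging to it.
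For the last statement, when $k = 1$ we have $b = \infty$, and hence $w \lesssim 1/\ell$.
\end{proof}

\appendix

\section{Technical results on weighted estimates}

A \emph{weight} is a positive function $v$ of small $\rho > 0$ such that $v(\lambda\rho) \asymp v(\rho)$, uniformly for $\lambda$ in compact subsets of $(0,\infty)$.
Finite sums of functions $\rho^p\ell^{p'}$ are weights.

\begin{lemma} \label{lem:symbols}
Let $v$ and $\tilde v$ be weights.
\begin{enumerate}
  \item We have $\Sigma(v)\Sigma(\tilde v) \subset \Sigma(v\tilde v)$, and derivatives in $c$ map $\Sigma(v)$ to $\Sigma(v/\rho)$.
  \item A smooth function vanishing to order $d$ along $c = 0$ lies in $\Sigma(\rho^d)$. Also $\ln|c| \in \Sigma(\ell)$.
  \item If $f \in \Sigma(1)$ takes values in a compact set near which $\Phi$ is smooth, then $\Phi \circ f \in \Sigma(1)$.
  \item If $f \in \Sigma(v)$ and $E \in \Sigma(\rho)$ is complex valued with $|E| \asymp |c|$, then $f(s,E(s,c)) \in \Sigma(v)$ and $\ln|E| - \ln|c| \in \Sigma(1)$.
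\end{enumerate}
The constants in the conclusions depend only on those in the hypotheses, so these rules may be used under an integral sign.
\end{lemma}

\begin{proof}
A function $f$ lies in $\Sigma(v)$ if and only if the functions $f(s,\rho x)/v(\rho)$ are bounded, as $\rho \to 0$, in every $C^l$ norm on $[0,1] \times \{1/R \leq |x| \leq R\}$.
Since $v$ is a weight, this does not depend on $R > 1$.
The statements now follow from Taylor's formula, the Leibniz rule and the chain rule on compact sets.
\end{proof}

\begin{lemma} \label{lem:whitney}
Let $Z \subset \R^4$ be closed and let $\delta$ be the distance to $Z$.
Let $f$ be smooth on $\Omega \setminus Z$, with $\Omega$ open, and suppose that $|D^lf| \leq C\delta^{n-l}\varpi(\delta)$ for $0 \leq l \leq n+1$.
Then the extension of $f$ by zero is of class $C^{n,\varpi}$ on $\Omega$.
\end{lemma}

\begin{proof}
For $l < n$ we have $D^lf = o(\delta)$, so its extension by zero has derivative zero on $Z$.
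Also $D^nf = o(1)$.
Hence the extension is $C^n$.
Let $x \neq y$ lie in a ball contained in $\Omega$, and put $\rho = |x-y|$.
If $\rho \leq \delta(x)/2$, then $\delta \geq \rho$ on the segment from $x$ to $y$.
There $|D^{n+1}f| \leq C\varpi(\delta)/\delta \leq C\varpi(\rho)/\rho$, so $|D^nf(x) - D^nf(y)| \leq C\varpi(\rho)$.
Otherwise $\delta(x), \delta(y) \leq 3\rho$, and both $|D^nf(x)|$ and $|D^nf(y)|$ are at most $3C\varpi(\rho)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AZ} M.-C. Arnaud and M. Zavidovique, \emph{Actions of symplectic homeomorphisms/diffeomorphisms on foliations by curves in dimension 2}, arXiv:2011.01546.

\bibitem{BI} A. Bolsinov and A. Izosimov, \emph{Smooth invariants of focus-focus singularities and obstructions to product decomposition}, J. Symplectic Geom. 17 (2019), 1613--1648.

\bibitem{DM} J.-P. Dufour and P. Molino, \emph{Compactification d'actions de $\R^n$ et variables action-angle avec singularit\'es}, in: Symplectic geometry, groupoids, and integrable systems, MSRI Publ. 20, Springer, 1991, 151--167.

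\bibitem{El} L. H. Eliasson, \emph{Hamiltonian systems with Poisson commuting integrals}, Ph.D. thesis, Stockholm, 1984.

\bibitem{HZ} H. Hofer and E. Zehnder, \emph{Symplectic invariants and Hamiltonian dynamics}, Birkh\"auser, 1994.

\bibitem{LT} E. Lerman and S. Tolman, \emph{Hamiltonian torus actions on symplectic orbifolds and toric varieties}, Trans. Amer. Math. Soc. 349 (1997), 4201--4230.

\bibitem{Ma} V. S. Matveev, \emph{Integrable Hamiltonian system with two degrees of freedom. The topological structure of saturated neighbourhoods of points of focus-focus and saddle-saddle type}, Sb. Math. 187 (1996), 495--524.

\bibitem{OM} Y.-G. Oh and S. M\"uller, \emph{The group of Hamiltonian homeomorphisms and $C^0$-symplectic topology}, J. Symplectic Geom. 5 (2007), 167--219.

\bibitem{Pa} J. Palis, \emph{A differentiable invariant of topological conjugacies and moduli of stability}, Ast\'erisque 51 (1978), 335--346.

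\bibitem{PPT} J. Palmer, \'A. Pelayo and X. Tang, \emph{Semitoric systems of non-simple type}, Rev. R. Acad. Cienc. Exactas F\'is. Nat. Ser. A Mat. RACSAM 118 (2024), Paper No. 161.

\bibitem{PT} \'A. Pelayo and X. Tang, \emph{V\~u Ng\d{o}c's conjecture on focus-focus singular fibers with multiple pinched points}, J. Fixed Point Theory Appl. 26 (2024), Paper No. 6; arXiv:1803.00998.

\bibitem{PV} \'A. Pelayo and S. V\~u Ng\d{o}c, \emph{Semitoric integrable systems on symplectic 4-manifolds}, Invent. Math. 177 (2009), 571--597.

\bibitem{Sy} M. Symington, \emph{Four dimensions from two in symplectic topology}, Proc. Sympos. Pure Math. 71, Amer. Math. Soc., 2003, 153--208.

\bibitem{T1} X. Tang, \emph{Classifying affine structures with focus-focus singularities}, arXiv:2401.10881.

\bibitem{T2} X. Tang, \emph{A note on the symplectic classification of almost-toric systems}, arXiv:2410.08175.

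\bibitem{VN} S. V\~u Ng\d{o}c, \emph{On semi-global invariants for focus-focus singularities}, Topology 42 (2003), 365--380.

\bibitem{VW} S. V\~u Ng\d{o}c and C. Wacheux, \emph{Smooth normal forms for integrable Hamiltonian systems near a focus-focus singularity}, Acta Math. Vietnam. 38 (2013), 107--122.

\bibitem{Zu} N. T. Zung, \emph{A note on focus-focus singularities}, Differential Geom. Appl. 7 (1997), 123--130.

\bibitem{Zu2} N. T. Zung, \emph{Symplectic topology of integrable Hamiltonian systems. II. Topological classification}, Compositio Math. 138 (2003), 125--156.

\end{thebibliography}

\end{document}
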